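\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{fact}[proposition]{Fact}
\newtheorem{theorem}[proposition]{Theorem}

\begin{document}

\title{Quasiperiodic Sturmian words and right special factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lev\'e and Richomme proved that the non-quasiperiodic Sturmian words are
the Sturmian Lyndon words, and that they are also the Sturmian words
decomposable over $\{L_a,R_b\}$ or over $\{L_b,R_a\}$. We give a short
proof of both statements. Quasiperiods are obtained directly from the
pigeonhole principle, and the only result quoted is that a Sturmian word
has $m+1$ factors of length $m$.

\medskip
Keywords: Sturmian words, quasiperiodicity, Lyndon words, special factors
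\end{abstract}

\section{Introduction}

A word is quasiperiodic when it is covered by the occurrences of a shorter
word. This kind of repetition was defined for finite words by Apostolico
and Ehrenfeucht \cite{AE} and for infinite words by Marcus \cite{Mar}, who
asked whether all Sturmian words are quasiperiodic. Lev\'e and Richomme
found a counterexample \cite{LR04}, and then described all the
counterexamples in two ways \cite[Theorems 5.6 and 6.5]{LR}. They are the
Sturmian words that can be decomposed over one of the pairs of morphisms
$\{L_a,R_b\}$ and $\{L_b,R_a\}$, and they are the Sturmian words that are
Lyndon words.

The proof in \cite{LR} starts from the normal form of Sturmian words due
to Berth\'e, Holton and Zamboni \cite{BHZ}. It eliminates the normal forms
that produce a quasiperiod, follows the smallest quasiperiod through the
morphisms of the remaining ones, and reaches Lyndon words by a result of
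\cite{Ric03}. Glen, Lev\'e and Richomme \cite{GLR} later characterized
quasiperiodicity in the wider class of episturmian words. They give two
proofs, one by return words and one by morphisms, and both rely on the
theory of directive words.

Here we need no normal form, and we never follow a quasiperiod through a
morphism. The idea is the following. In a Sturmian word, the right special
factor $r$ of length $m$ occurs with gaps at most $m+1$, which is one more
than a quasiperiod of length $m$ can afford. If $w=as$ is not a Lyndon
word, then $r$ can be chosen as a prefix of $s$ that is always preceded by
$a$. This supplies the missing letter, and $ar$ covers $w$.

Special factors have been used before to find quasiperiods. Monteil and
Marcus \cite{MM} obtain quasiperiods of standard Sturmian words by
bounding the lengths of cycles in Rauzy graphs. Gamard and Richomme
\cite{GR} determine sets of quasiperiods from right special factors and
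squares. Closest to our argument, Barbero, Gamard and Grandjean \cite{BGG}
use special factors and Rauzy graphs to describe the quasiperiods of
biinfinite Sturmian words, all of which are quasiperiodic. Our
Lemma~\ref{gap} is an elementary form of this counting in Rauzy graphs.
Our contribution is the proof of Proposition~\ref{key}, which turns a
failure of the Lyndon property into a quasiperiod of a one-sided word.

After two sections of preliminaries, this proposition is proved in
Section~\ref{secQP}. Section~\ref{secMorph} contains the elementary
properties of $L_a$ and $R_b$ that we need. In Section~\ref{secMain}, the
two characterizations follow together from one cycle of implications
(Theorem~\ref{main}).

\section{Generalities}

Our notation is that of \cite{Lot,LR}. All words are over $\{a,b\}$, and
positions are numbered from $0$. An infinite word is \emph{aperiodic} if
it is not ultimately periodic; such a word differs from all its proper
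suffixes. A factor $r$ of $w$ is \emph{right special} if $ra$ and $rb$ are
both factors of $w$. A \emph{border} of a finite word $v$ is a prefix of
$v$ that is also a suffix of $v$, and $v$ is \emph{unbordered} if its only
non-empty border is $v$.

Each of the orders $a\prec b$ and $b\prec a$ induces a lexicographic
order. An infinite word is a \emph{Lyndon word} for this order if each of
its proper suffixes is strictly greater than it.

A finite word $u$ is a \emph{quasiperiod} of an infinite word $w$ if each
position of $w$ lies in an occurrence of $u$. Equivalently, $u$ is a
prefix of $w$ and, among any $|u|$ consecutive positions, there is one
where an occurrence of $u$ starts. An infinite word is
\emph{quasiperiodic} if it has a quasiperiod. The next observation is
credited to Duval in \cite{LR}.

\begin{fact}\label{border}
An infinite word with arbitrarily long unbordered prefixes is not
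quasiperiodic.
\end{fact}

\begin{proof}
Let $u$ be a quasiperiod and $p$ a prefix longer than $u$. The last letter
of $p$ lies in an occurrence of $u$, so $p$ ends with a non-empty prefix
of $u$. This is a border of $p$ shorter than $p$.
\end{proof}

\section{Sturmian words and right special factors}

An infinite word is \emph{Sturmian} if it is aperiodic and
\emph{balanced}: the numbers of $a$ in two factors of equal length differ
by at most one. Suffixes of Sturmian words are thus Sturmian. Balance
immediately gives the property
\begin{equation}
\text{there is no word $t$ such that $ata$ and $btb$ are both factors.}
\tag{B}
\end{equation}
We use one classical result without proof.

\begin{theorem}[{\cite{MH}; see \cite[Theorem 2.1.5]{Lot}}]\label{MH}
A Sturmian word has exactly $m+1$ factors of length $m$, for each
$m\geq0$.
\end{theorem}

Since the number of factors grows by one from each length to the next,
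there is exactly one right special factor of each length. The following
consequence is also well known (it is used in \cite{RRS}, for instance).

\begin{fact}\label{prefix}
Each prefix $p$ of a Sturmian word $s$ extends to a right special prefix
of $s$.
\end{fact}

\begin{proof}
By Theorem~\ref{MH}, no factor is lost when the first letter of $s$ is
erased. So some proper suffix of $s$ begins with $p$. This suffix differs
from $s$, and their longest common prefix is right special and begins with
$p$.
\end{proof}

The next proof is the usual pigeonhole argument of Morse and Hedlund.

\begin{lemma}\label{gap}
Let $r$ be a right special factor of length $m\geq1$ of a Sturmian word
$s$. Among any $m+1$ consecutive positions of $s$, there is one where an
occurrence of $r$ starts.
\end{lemma}

\begin{proof}
Let $v_j$ be the factor of length $m$ starting at position $j$, and
suppose that $v_i,\ldots,v_{i+m}$ all differ from $r$. Only $m$ factors of
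length $m$ differ from $r$, so $v_k=v_l$ for some $i\leq k<l\leq i+m$.
None of $v_k,\ldots,v_{l-1}$ is right special, so each of them determines
the letter that follows it. Hence the sequence $(v_j)_{j\geq k}$ repeats
the cycle $v_k,\ldots,v_{l-1}$ forever, which contradicts the aperiodicity
of $s$.
\end{proof}

\section{Quasiperiods of Sturmian words}\label{secQP}

We can already take the main step.

\begin{proposition}\label{key}
Let $w$ be a Sturmian word beginning with $a$. If $w$ is not a Lyndon word
for $a\prec b$, then $w$ is quasiperiodic.
\end{proposition}

\begin{proof}
As $w$ is aperiodic and not a Lyndon word, one of its suffixes is strictly
smaller than $w$. This suffix also begins with $a$, so its first
difference with $w$ gives a word $t$ such that $atb$ is a prefix of $w$
and $ata$ is a factor of $w$. By (B), $btb$ is not a factor of $w$.

Write $w=as$. By Fact~\ref{prefix}, the Sturmian word $s$ has a right
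special prefix $r$ beginning with $tb$. Then $br$ is not a factor of $w$.
So whenever $r$ starts at position $i$ of $s$, the word $ar$ starts at
position $i$ of $w$. This happens for $i=0$ and, by Lemma~\ref{gap}, at
least once among any $|r|+1=|ar|$ consecutive positions. Thus $ar$ is a
quasiperiod of $w$.
\end{proof}

For example, for the Fibonacci word $abaababaabaab\cdots$ we can take $t$
empty. The choices $r=ba$ and $r=baaba$ give the quasiperiods $aba$ and
$abaaba$. In general $r$ can be taken arbitrarily long, so the proof
provides infinitely many quasiperiods.

\section{Lyndon words and morphisms}\label{secMorph}

The second characterization involves the four injective morphisms
\[
L_a:\begin{cases}a\mapsto a\\ b\mapsto ab,\end{cases}\quad
R_b:\begin{cases}a\mapsto ab\\ b\mapsto b,\end{cases}\quad
L_b:\begin{cases}a\mapsto ba\\ b\mapsto b,\end{cases}\quad
R_a:\begin{cases}a\mapsto a\\ b\mapsto ba.\end{cases}
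\]
Following \cite{LR}, an infinite word can be \emph{decomposed over} a set
$X$ of morphisms if it equals $\lim_{n\to\infty}f_1\cdots f_n(a)$ for some
sequence $(f_n)$ in $X$.

The arguments of this section are of a standard kind. See
\cite[Chapter 2]{Lot} for the action of these morphisms on balance, and
\cite{Ric03,Ric07} for morphisms preserving the lexicographic order,
Lyndon words or unbordered words. We first check that, for aperiodic
words, the letter $a$ plays no special role in the definition.

\begin{fact}\label{seed}
Let $(f_n)$ be a sequence in $\{L_a,R_b\}$ and let $F_n=f_1\cdots f_n$. If
both morphisms appear infinitely often, then $F_n(a)$ and $F_n(b)$
converge to the same infinite word. Otherwise neither converges to an
aperiodic word.
\end{fact}

\begin{proof}
The word $F_{n-1}(a)$ is a prefix of $F_n(a)$, and a proper one when
$f_n=R_b$. If $k\leq n$ is the last index with $f_k=L_a$, then
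$F_n(b)=F_{k-1}(ab)$ begins with $F_{k-1}(a)$. This proves the first
claim. If $f_n$ is constant for $n>k$, the only possible infinite limits
are $F_k(a^\omega)$ and $F_k(ab^\omega)$.
\end{proof}

\begin{lemma}\label{down}
Let $w$ be an aperiodic Lyndon word for $a\prec b$ satisfying {\rm(B)}.
Then $w=f(w')$, where $f\in\{L_a,R_b\}$ and $w'$ is again an aperiodic
Lyndon word for $a\prec b$ satisfying {\rm(B)}.
\end{lemma}

\begin{proof}
An aperiodic Lyndon word for $a\prec b$ contains $a$, and so begins with
$a$. By (B), $w$ avoids $bb$ or $aa$. Accordingly it belongs to
$\{a,ab\}^\omega$ or to $\{ab,b\}^\omega$, that is, $w=f(w')$ with $f=L_a$
or $f=R_b$. The word $w'$ is aperiodic since $w$ is.

Both morphisms are increasing on infinite words. Indeed, words beginning
with $pa$ and $pb$ are sent by $L_a$ to words beginning with $L_a(p)aa$
and $L_a(p)ab$, and by $R_b$ to words beginning with $R_b(p)a$ and
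$R_b(p)b$. A proper suffix $y\preceq w'$ of $w'$ would therefore give a
proper suffix $f(y)\preceq w$ of $w$. So $w'$ is a Lyndon word, and it
begins with $a$.

Suppose that $ata$ and $btb$ are factors of $w'$.
\begin{itemize}
\item If $f=L_a$, put $z=L_a(t)a$. The image of each letter begins with
$a$, so $w$ contains $L_a(ata)a=aza$. It also contains $L_a(btb)=abzb$.
\item If $f=R_b$, put $z=bR_b(t)$. The image of each letter ends with $b$
and $btb$ is not a prefix of $w'$, so $w$ contains $bR_b(btb)=bzb$. It
also contains $R_b(ata)=azab$.
\end{itemize}
In both cases $w$ contains $aza$ and $bzb$, contrary to (B).
\end{proof}

\begin{lemma}\label{up}
For all $f_1,\ldots,f_n\in\{L_a,R_b\}$, the word $f_1\cdots f_n(a)$ is
unbordered.
\end{lemma}

\begin{proof}
Let $f\in\{L_a,R_b\}$. Since $f(a)$ is $a$ or $ab$, it is enough to show
that $f$ preserves the set of unbordered words that begin with $a$ and end
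with $b$. Let $v$ be such a word. Then $f(v)$ begins with $a$ and ends
with $b$, and so does any non-empty border $z$ of $f(v)$. In the
factorization of $f(v)$ into blocks $f(a)$ and $f(b)$, each $a$ begins a
block and each $b$ ends a block. Hence $z=f(p)=f(q)$ for a non-empty
prefix $p$ and a suffix $q$ of $v$. By injectivity $p=q$, so $p=v$ and
$z=f(v)$.
\end{proof}

\section{Non-quasiperiodic Sturmian words}\label{secMain}

It remains to put the pieces together.

\begin{theorem}[Lev\'e and Richomme \cite{LR}]\label{main}
For a Sturmian word $w$, the following are equivalent:
\begin{enumerate}
\item[\rm(1)] $w$ is not quasiperiodic;
\item[\rm(2)] $w$ is a Lyndon word for $a\prec b$ or for $b\prec a$;
\item[\rm(3)] $w$ can be decomposed over $\{L_a,R_b\}$ or over
$\{L_b,R_a\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Each condition is invariant under the exchange of $a$ and $b$; for (3)
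this follows from Fact~\ref{seed}.

$(1)\Rightarrow(2)$. We may assume that $w$ begins with $a$, and then
Proposition~\ref{key} applies.

$(2)\Rightarrow(3)$. We may assume that the order is $a\prec b$. Iterating
Lemma~\ref{down} gives aperiodic words $w_0=w,w_1,w_2,\ldots$, all
beginning with $a$, such that $w_{n-1}=f_n(w_n)$ with
$f_n\in\{L_a,R_b\}$. So $f_1\cdots f_n(a)$ is a prefix of $w$, and its
length increases each time $f_n=R_b$. This happens infinitely often:
otherwise, for some $n$, the word $w_n=L_a^j(w_{n+j})$ would begin with
$a^j$ for all $j$, and would equal $a^\omega$. Thus
$w=\lim_{n\to\infty} f_1\cdots f_n(a)$.

$(3)\Rightarrow(1)$. We may assume that
$w=\lim_{n\to\infty}f_1\cdots f_n(a)$ with all $f_n\in\{L_a,R_b\}$. Each
word $f_1\cdots f_n(a)$ is a prefix of the next, hence of $w$, and their
lengths are unbounded. They are unbordered by Lemma~\ref{up}, so $w$ is
not quasiperiodic by Fact~\ref{border}.
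\end{proof}

By Fact~\ref{seed}, grouping equal consecutive morphisms puts (3) in the
explicit form used in \cite{LR}: there are integers $d_1\geq0$ and
$d_k\geq1$ $(k\geq2)$ such that
\[
w=\lim_{n\to\infty}L_a^{d_1}R_b^{d_2}\cdots L_a^{d_{2n-1}}R_b^{d_{2n}}(a)
\quad\text{or}\quad
w=\lim_{n\to\infty}L_b^{d_1}R_a^{d_2}\cdots L_b^{d_{2n-1}}R_a^{d_{2n}}(a).
\]

Finally, a reader who wants only the equivalence of (1) and (2) can
replace Section~\ref{secMorph} and Fact~\ref{border} by the following
direct proof of $(2)\Rightarrow(1)$. Suppose that a Lyndon word $w$ for
$a\prec b$ has a quasiperiod $u$. Among the proper suffixes of $w$
beginning with $u$, choose one, $y$, whose longest common prefix $p$ with
$w$ is as short as possible. Then $w$ begins with $pa$ and $y$ with $pb$.
The word $u$ starts again in $y$ at a position $d$ with
$1\leq d\leq|u|\leq|p|$. Let $q$ be $p$ without its first $d$ letters. The
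suffix of $y$ at position $d$ begins with $qb$ and, by the choice of $y$,
agrees with $w$ on its first $|p|\geq|qb|$ letters. So $w$ begins with
$qb$, whereas its suffix at position $d$ begins with $qa$. This
contradicts the Lyndon property.

\end{document}
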